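\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\No}{N_{\rm odd}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Multiplicity of different hadrons from strings and droplets:\\ equal yields, unequal fluctuations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Drescher, Aichelin and Werner found in simulations that strings and statistically decaying droplets give nearly the same hadron yields, and concluded that yields say almost nothing about the reaction mechanism. We show analytically that this holds exactly for mean multiplicities and fails for their second moments. Any charge-symmetric table of yields is reproduced by an area-law string. But independent strings with non-strange ends obey $\No\,\nu[K,\pi]\ge1$, where $\nu$ is the dynamical fluctuation of the primary kaon-to-pion ratio and $\No$ is the mean number of hadrons with odd strangeness. A large droplet gives $\No\,\nu[K,\pi]\le0$. The string bound follows from CP invariance of the break-up, holds for all flavour weights, and is sharp. It is exact for strings with power-law mass spectra, however short, and asymptotic for long strings of fixed energy. It also limits the fraction of strange hadrons that can come from strings when both sources are present.

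\section{Introduction}

Hadron abundances look thermal in nuclear collisions, and even in $e^+e^-$ annihilation \cite{Bec}. This weakens the proposal to recognize a quark-gluon plasma by its strange hadrons \cite{RM}. Drescher, Aichelin and Werner \cite{DAW} made the difficulty explicit with the \textsc{neXus} model. An energetic string decaying by the area law and a droplet decaying by phase space gave almost the same yields as a function of hadron mass. They concluded that multiplicities cannot tell whether the strings of a nuclear collision have merged or decayed independently.

There is a simple reason to expect more from second moments. A string creates strange quarks pair by pair. If the pairs were independent, the number of strange hadrons would have twice the Poisson variance, whereas in a large neutral canonical gas it has the Poisson variance. A related factor of two was proposed for rare kaons by Jeon, Koch, Redlich and Wang \cite{JKRW}; see also \cite{MK}. Fluctuations of the gas are now well understood \cite{BKFG,Beg,HBG}, and $K/\pi$ fluctuations have been compared with a hadron-string transport code \cite{GHKB}. ALICE has measured net-$\Xi$ and net-kaon correlations which a canonical gas describes and the tested string generators do not. It concluded that the strings would need long-range and same-sign correlations \cite{ALICE}.

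These comparisons either assume independent pairs or test particular tunes. The breaks of a string need not be independent, since flavour weights, diquarks and the limited energy all correlate them. The objection of \cite{DAW} could therefore return: a different tune might imitate the fluctuations of a droplet as well as its yields.

We show that it cannot, for the class of strings defined in the next section. The obstruction is an inequality which contains only multiplicities and valence flavour. Its mathematical ingredient is the variational formula for reversible Markov chains \cite{KV}. In stochastic thermodynamics, time-symmetric counts of such chains are known to fluctuate at least as much as Poisson variables \cite{PC}. What we add is the application to strings, a sharp positive gap fixed by the yields, and its exact form for finite strings and their superpositions.

\section{Strings and droplets}

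Which properties of string fragmentation are independent of the tune? We use three: hadrons form between neighbouring breaks, strangeness is conserved, and the decay is CP invariant.

A break has a state $i$ in a finite set. The state records the flavour of the colour triplet created there, a quark or an antidiquark. It may also record any other label which CP leaves unchanged. A hadron $h$ between breaks $i$ and $j$ has a weight $T_h(i,j)\ge0$. CP reverses the order of the breaks and conjugates the hadrons, so
\begin{equation}
T_h(i,j)=T_{\bar h}(j,i). \label{cp}
\end{equation}
A string decays into $r\ge0$ hadrons with probability
\begin{equation}
v_{i_0}\,T_{h_1}(i_0,i_1)\cdots T_{h_r}(i_{r-1},i_r)\,v_{i_r}, \label{law}
\end{equation}
where $v\ge0$ describes the ends and includes the normalization. The matrix $T=\sum_hT_h$ is symmetric, and we require $\|T\|<1$ so that the sum over $r$ converges. The term $r=0$ means that no string is formed. For a Poisson number of strings it only rescales the mean.

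An event may contain many strings. Their number, and the $T_h$ and $v$ of each, may fluctuate in any correlated way, for instance with the impact parameter or the string tension. We assume only that the strings decay independently once these event variables are given.

Equation (\ref{law}) contains the Lund area law with exact energy-momentum conservation. That law gives hadrons with light-cone momenta $p_k^+p_k^-=m_k^2$ a flavour weight $\prod_kw_{h_k}(i_{k-1},i_k)$, with $w$ symmetric as in (\ref{cp}), times
\[
e^{-b\mathcal A}\prod_k\frac{dp_k^+}{p_k^+},\qquad \mathcal A=\sum_{k\le l}p_k^-p_l^+ .
\]
By boost invariance, this measure distributes the total momentum as $g(s;m_1,\dots,m_r)\,ds\,dP^+/P^+$, with $s=P^+P^-$. Define
\[
\lambda_\alpha(m)=\int_0^1\frac{dz}{z}(1-z)^\alpha e^{-bm^2/z},\qquad
U_\alpha(s)=\int_0^1\frac{dz}{z}(1-z)^\alpha e^{-bs(1-z)/z}.
\]
Then
\begin{equation}
\int ds\,U_\alpha(s)\,g(s;m_1,\dots,m_r)=\prod_k\lambda_\alpha(m_k). \label{fac}
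\end{equation}
To check this, write the right side as an integral over $z_1,\dots,z_r$, and put $p_k^+=z_k\prod_{l<k}(1-z_l)$ and $z=\sum_kp_k^+$. One has $\prod dz_k/z_k=\prod dp_k^+/p_k^+$, $\prod(1-z_k)=1-z$, and $\sum m_k^2/z_k=\mathcal A+s(1-z)/z$, which gives the left side. This factorization goes back to \cite{AGS}; see also \cite{AS}.

Let $g_{ij}(s)$ be the total area-law weight for ends $i,j$. Draw ends and masses with the weight $v_iv_j\,g_{ij}(s)U_\alpha(s)\,ds$, and let each string decay by the area law. By (\ref{fac}) the hadrons follow (\ref{law}), with
\begin{equation}
T_h(i,j)=w_h(i,j)\,\lambda_\alpha(m_h). \label{area}
\end{equation}
At large $s$ one has $U_\alpha\propto s^{-\alpha-1}$, while $g_{ij}\propto s^a$ with the Lund parameter $a$ \cite{AGS}. The mass spectrum is thus a power law with a free exponent, and mixtures of exponents are allowed. A large $\alpha$ gives the light strings which dominate $pp$ collisions in \cite{DAW}. It also suppresses heavy hadrons, as found there: $\partial_\alpha\partial_{m^2}\ln\lambda_\alpha$ is the covariance of the decreasing function $\ln(1-z)$ and the increasing function $-b/z$, and is negative. Long strings of fixed energy are treated separately below.

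Our observables are the multiplicities $n_h$ of primary hadrons in $4\pi$. For real weights $x_h$ put
\[
X=\sum_hx_hn_h,\qquad F(x)=\av{X^2}-\sum_hx_h^2\av{n_h},\qquad C(x)=F(x)-\av X^2 .
\]
Here $F$ is the mean sum of $x_hx_{h'}$ over ordered pairs of different hadrons, and $C$ is additive for independent sources. We call $x$ \emph{even} if $x_h=x_{\bar h}$. For two disjoint classes $A,B$ of hadrons, the weight
\begin{equation}
x=\frac{1_A}{\av{n_A}}-\frac{1_B}{\av{n_B}} \label{xab}
\end{equation}
has $\av X=0$, and $F(x)$ is the usual measure of dynamical ratio fluctuations \cite{PGV},
\[
\nu[A,B]=\frac{\av{n_A(n_A-1)}}{\av{n_A}^2}+\frac{\av{n_B(n_B-1)}}{\av{n_B}^2}-\frac{2\av{n_An_B}}{\av{n_A}\av{n_B}} .
\]
It does not depend on constant detection efficiencies.

A droplet is a microcanonical Boltzmann gas of hadrons in a volume $V$. Let $\rho_h(p)$ be the grand canonical phase-space densities at the same energy and charge densities, and let $\chi$ be the vector formed by a hadron's energy and its three charges. We use the known large-volume result \cite{BKFG,Beg,HBG}
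\begin{equation}
\av{n_h}=V\!\int\! d^3p\,\rho_h+O(1),\qquad C(x)=-V\,\xi^{\mathsf T}\Sigma^{-1}\xi+o(V), \label{gas}
\end{equation}
where $\xi=\sum_hx_h\int d^3p\,\rho_h\chi$ and $\Sigma=\sum_h\int d^3p\,\rho_h\chi\chi^{\mathsf T}$ is positive definite. The canonical gas obeys the same formula with the energy omitted from $\chi$.

\section{Results}

We first check that the strings (\ref{law}) can reproduce the yields of a droplet. They can do so exactly. Take any positive yields $\bar n_h=\bar n_{\bar h}$ of light-flavour mesons and baryons, including kaons, for example those of a neutral droplet of any size. Divide each yield among the pairs of breaks allowed by the valence flavour of the hadron, so that $\bar n_h=\sum_{ij}\bar n_h(i,j)$ and $\bar n_h(i,j)=\bar n_{\bar h}(j,i)$. Put $e_u=e_d=1/2$, all other $e_i=0$, and
\begin{equation}
\psi_i^2=e_i+\sum_{h,j}\bar n_h(i,j),\qquad T_h(i,j)=\frac{\bar n_h(i,j)}{\psi_i\psi_j},\qquad v_i=\frac{e_i}{\psi_i}. \label{match}
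\end{equation}
Then $(1-T)\psi=v\ge0$. Since $T$ is irreducible on the states used and $v\ne0$, the Perron--Frobenius theorem gives $\|T\|<1$. The total probability is $v\cdot(1-T)^{-1}v=v\cdot\psi=1$. Summing (\ref{law}) over everything on both sides of one hadron gives the yield $\psi_iT_h(i,j)\psi_j=\bar n_h(i,j)$. Finally, (\ref{area}) supplies the area-law weights $w_h$ for any $b$ and $\alpha$. With free flavour weights, therefore, no measurement of mean yields can exclude a string.

The second moments are not free. Call a hadron or a break \emph{odd} if its strangeness is odd, and put $f_i=1$ for odd breaks and $f_i=0$ otherwise. By strangeness conservation, a hadron between $i$ and $j$ is odd exactly when $f_i\ne f_j$. Let $\sigma_h$ be the mean of $f_i+f_j$ over hadrons of species $h$. Thus $\sigma=1$ for every odd hadron. For mesons formed between quark breaks, $\sigma_\pi=0$ and $\sigma_\phi=2$. Let $\No$ and $N_{\rm end}$ be the mean numbers per event of odd hadrons and of odd string ends, the latter including those of the terms $r=0$.

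Our main result is that \emph{for every superposition of strings (\ref{law}) and every even weight $x$,}
\begin{equation}
F(x)\ \ge\ \frac{R^2}{\No+2N_{\rm end}},\qquad R=\sum_hx_h\sigma_h\av{n_h}. \label{main}
\end{equation}
Now take non-strange ends, and classes $A,B$ which contain the antiparticles of their members. With $\sigma$ averaged over each class, (\ref{xab}) gives
\begin{equation}
\No\,\nu[A,B]\ge(\sigma_A-\sigma_B)^2,\qquad\text{in particular}\qquad \No\,\nu[K,\pi]\ge1 . \label{kpi}
\end{equation}
The last form uses $\sigma_\pi=0$. If a fraction $\eta$ of the pions forms between two odd breaks, as can happen between popcorn baryons, the $1$ becomes $(1-2\eta)^2$.

To prove (\ref{main}), consider first one string. Put $G=(1-T)^{-1}$, $\psi=Gv$ and $M=\sum_hx_hT_h$. Since $x$ is even, (\ref{cp}) makes $M$ symmetric. Marking one or two hadrons in (\ref{law}) gives
\[
m\equiv\av X=\psi\cdot M\psi,\qquad F(x)=2\,(M\psi)\cdot G\,(M\psi).
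\]
The matrix $1-T$ is positive definite. For any vector $\varphi$, expanding $(\varphi-GM\psi)\cdot(1-T)(\varphi-GM\psi)\ge0$ yields
\begin{equation}
\tfrac12F(x)\ge2\,\varphi\cdot M\psi-\varphi\cdot(1-T)\varphi . \label{var}
\end{equation}
Write $\varphi_i=\gamma_i\psi_i$. Using $\psi=v+T\psi$ and the symmetry of $M$ and $T$, we have
\begin{align*}
2\,\varphi\cdot M\psi&=\sum_{ij}(\gamma_i+\gamma_j)\,\psi_iM_{ij}\psi_j,\\
\varphi\cdot(1-T)\varphi&=\tfrac12\sum_{ij}(\gamma_i-\gamma_j)^2\,\psi_iT_{ij}\psi_j+\sum_i\gamma_i^2\,v_i\psi_i .
\end{align*}
In these sums $\psi_iT_h(i,j)\psi_j$ is a mean yield, and $v_i\psi_i$ is the probability that a given end is in state $i$. Choose $\gamma_i=tf_i+c$ with real $t,c$, and let $e=N_{\rm end}/2\le1$ be the probability that a given end is odd. Then (\ref{var}) reads
\begin{equation}
F(x)\ge2tR+4cm-t^2\No-2\,(t^2e+2tce+c^2). \label{tc}
\end{equation}
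All details of the break-up have dropped out. With $c=m-te$ we obtain
\begin{align}
C(x)&\ge2tR-t^2(\No+2e+2e^2)+(m-2te)^2\nonumber\\
&\ge2tR-t^2(\No+2N_{\rm end}). \label{lin}
\end{align}
The last expression is linear in mean numbers of hadrons and ends. At fixed event variables $C$ is additive, so (\ref{lin}) holds for the whole event, and $F\ge C$. Averaging over the event variables preserves this linear bound on $F$. Choosing $t=R/(\No+2N_{\rm end})$ proves (\ref{main}).

The constant in (\ref{kpi}) cannot be improved. Take any isospin-symmetric table of meson yields, and build the string (\ref{match}) symmetrically in $u$ and $d$. Let $K$ and $\pi$ include all charge states. The vector $GM\psi$ is then symmetric under $u\leftrightarrow d$, so it lies in the plane spanned by $\psi_i$ and $f_i\psi_i$. Hence (\ref{tc}) is an equality for some $t,c$. Since $m=e=0$, its right side is at most $R^2/\No$. Therefore $\No\,\nu[K,\pi]=1$ for this string.

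So far the string mass was drawn from a spectrum. In $e^+e^-$ annihilation it is fixed and large, and the bound then holds asymptotically, whatever the ends. We describe a long string by a stationary, irreducible and aperiodic Markov chain of breaks; see \cite{Men} for a recent Markov formulation of hadronization. A given step produces $h$ between $i$ and $j$ with probability $p_h(i,j)=p_{\bar h}(j,i)$, and $p_h=\sum_{ij}p_h(i,j)$.

As the size $\ell$ of the string grows, we assume that the event consists of the first $L$ hadrons of this chain, up to end corrections of mean number $o(\sqrt\ell)$. We also assume $\av{|L/\ell-\Lambda|}\to0$, where $\Lambda>0$ has mean one and is independent of the chain. The variable $\Lambda$ allows for gluon radiation. The number $L$ may depend on the hadrons in any way, so heavy hadrons may exhaust the energy sooner. The standard example is the iterative Lund algorithm, with CP-symmetric flavour probabilities, stopped at a fixed remaining mass. We claim that
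\begin{equation}
\liminf_{\ell\to\infty}\ \No\,\nu[A,B]\ge(\sigma_A-\sigma_B)^2 . \label{long}
\end{equation}

Put $q_i=\sum_{h,j}p_h(i,j)$. The transition matrix $P_{ij}=\sum_hp_h(i,j)/q_i$ is self-adjoint for the scalar product $(u,u')=\sum_iq_iu_iu'_i$. Take an even $x$ with $\sum_hx_hp_h=0$, and let $u_i=\sum_{h,j}x_hp_h(i,j)/q_i$. By CP, $u_i$ is the mean weight of the hadron on \emph{either} side of a break $i$. Weights $k$ steps apart therefore have the correlation $(u,P^{k-1}u)$, and the asymptotic variance per step is
\[
\tau^2=\sum_hx_h^2p_h+2\,(u,(1-P)^{-1}u).
\]
We have $2(u,f)=\sum_hx_h\sigma_hp_h$ and $2(f,(1-P)f)=p_{\rm odd}$, the fraction of odd hadrons. The argument of (\ref{var}), with trial function $tf$, gives
\begin{equation}
\tau^2-\sum_hx_h^2p_h\ \ge\ \Big(\sum_hx_h\sigma_hp_h\Big)^2\Big/p_{\rm odd}. \label{tau}
\end{equation}

It remains to stop the chain at $L$. Our assumptions give $\av{n_h}/\ell\to p_h$. Hence $\ell$ times the weight (\ref{xab}), which we call $x^{(\ell)}$, converges to a weight $x$ of the kind just considered. Write
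\[
\frac1{\sqrt\ell}\sum_hx_h^{(\ell)}n_h=\sum_hx^{(\ell)}_h\,\frac{n_h-p_hL}{\sqrt\ell}+c_\ell\,\frac L\ell,\qquad c_\ell=\sqrt\ell\sum_hx_h^{(\ell)}p_h .
\]
We apply the functional central limit theorem for finite chains and a random change of time \cite{Bil}. The first term and $L/\ell$ converge jointly in law to $\tau\sqrt\Lambda\,\zeta$ and $\Lambda$, where $\zeta$ is a standard normal variable independent of $\Lambda$. Along a subsequence with $c_\ell\to c$, Fatou's lemma bounds the lower limit of the mean square from below by $\tau^2+c^2\av{\Lambda^2}\ge\tau^2$. Along one with $|c_\ell|\to\infty$ the mean square diverges. Thus $\liminf\ell\,\nu\ge\tau^2-\sum_hx_h^2p_h$, and (\ref{tau}) gives (\ref{long}).

A large droplet behaves in the opposite way. For the weight (\ref{xab}) we have $F=C$, and (\ref{gas}) gives
\begin{equation}
\No\,\nu[A,B]\ \to\ -\delta\le0,\qquad \delta=\No\av V\,\xi^{\mathsf T}\Sigma^{-1}\xi . \label{drop}
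\end{equation}
Fluctuations of $V$ by a bounded factor, at fixed densities, do not change this. They add the mean square of the conditional mean of $X$, which is $O(V^{-2})$ by (\ref{gas}) and $\av X=0$. For a neutral droplet with $N$ hadrons on average, and charge-symmetric classes, only the energy contributes:
\[
\delta=\frac{\No}{N}\,\frac{(\overline E_A-\overline E_B)^2}{\overline{E^2}} .
\]
The bars denote averages per hadron. The two mechanisms are thus separated by at least one unit of $\No\,\nu[K,\pi]$, even when all their mean yields coincide.

This bears on the same-sign correlations discussed in \cite{ALICE}. Neglect multi-strange baryons, and let $n_\pm$ count the hadrons of strangeness $\pm1$. Since $n_+=n_-$ in every event, $\nu[{\rm odd},\pi]=\nu[+,\pi]+1/\No$. Equations (\ref{kpi}) and (\ref{drop}) become
\[
\No\,\nu[+,\pi]\ge0\quad\text{(strings)},\qquad \No\,\nu[+,\pi]\le-1\quad\text{(large droplet)}.
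\]
No choice of flavour weights gives these strings the same-sign anticorrelation of the gas. This statement concerns $4\pi$ and is not a prediction for the ALICE acceptance.

In \cite{DAW} a nuclear collision contains both sources. Suppose that a fraction $y$ of the odd hadrons comes from strings (\ref{law}) with non-strange ends and $\sigma_\pi=0$. The rest comes from a large droplet, which decays independently once the event variables are given. Use (\ref{xab}) with $A$ all odd hadrons and $B$ the pions. In (\ref{lin}) the strings have $R=y$ and $y\No$ odd hadrons. Taking $t=1/\No$ and adding the droplet's $C$ gives
\begin{equation}
y\ \le\ \No\,\nu[{\rm odd},\pi]+\delta , \label{corona}
\end{equation}
up to terms which vanish for a large droplet. Here $\delta$ is evaluated from the droplet's densities with the same weight $x$. The bound contains no string parameter.

Resonance decays can be included exactly, as in the gas \cite{JK}. Let $\tilde x$ be an even weight on the detected hadrons. For a primary hadron $h$, let $x_h$ be the mean sum of $\tilde x$ over its detected descendants, and $d_h$ the mean sum of products over ordered pairs of them. Different primaries decay independently, so
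\[
F_{\rm detected}(\tilde x)=F(x)+\sum_hd_h\av{n_h}.
\]
The last term is the same for both mechanisms if their primary yields agree. After it is subtracted, (\ref{long}), (\ref{drop}) and the first inequality of (\ref{kpi}) hold for detected hadrons, with $\sigma$ averaged over their primary ancestors.

As an example, take the ground-state multiplets, with weak decays removed, mesons formed between quark breaks, and ideal $\omega$--$\phi$ mixing. Kaons are primary or come from $K^*$ and $\phi$, so $\sigma_K\ge1$. Let $r_1$ be the fraction of pions descending from $K^*$ and $\Sigma^*$, and $r_2$ the fraction from $\eta$, $\eta'$, $\phi$ and $\Xi^*$. Then $\sigma_\pi\le r_1+2r_2$. If this is below one, the gap is at least $(1-r_1-2r_2)^2$, which is fixed by yields and branching ratios.

The assumptions limit the test in three ways. First, the droplet must be large. In a gas of pions and $k$ kaon pairs with only strangeness conserved, $P(k)\propto z^{2k}/k!^2$ and $\No\,\nu[K,\pi]=2\,{\rm Var}(k)/\av k-1$. This falls like $1/(2\No)$ for large $z$ but tends to $1$ for $z\to0$, so very small clusters can imitate strings \cite{MK}.

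Second, some condition on the string mass is needed. At a fixed mass between $2m_K+m_\pi$ and $2m_K+2m_\pi$, a very large kaon weight forces two kaons and at most one pion, and $\nu[K,\pi]\to-3/2$. We have no bound for general strings of fixed small mass.

Third, (\ref{law}) excludes junctions and rescattering, and it covers quark-diquark strings only through the limit (\ref{long}). Schemes in which a break remembers a direction, such as popcorn with at most one meson, are covered only if the whole group is counted as one decaying hadron. Quantum statistics is omitted on both sides; for the gas it adds a known term \cite{Beg}. We have made no comparison with data.

Within these limits, the conclusion of \cite{DAW} is exact for mean multiplicities and stops at the first moment. Strings can be tuned to any charge-symmetric yields of a droplet, but those yields then fix a minimum for their fluctuations which a large droplet does not reach. A measured violation of (\ref{kpi}) would exclude the whole class of independently decaying strings, and (\ref{corona}) would limit how much of the strangeness they can still supply.

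\begin{thebibliography}{99}
\bibitem{Bec} F. Becattini, Z. Phys. C 69 (1996) 485.
\bibitem{RM} J. Rafelski and B. M\"uller, Phys. Rev. Lett. 48 (1982) 1066.
\bibitem{DAW} H.J. Drescher, J. Aichelin and K. Werner, arXiv:hep-ph/0010094.
\bibitem{JKRW} S. Jeon, V. Koch, K. Redlich and X.-N. Wang, arXiv:nucl-th/0105035.
\bibitem{MK} A. Majumder and V. Koch, arXiv:nucl-th/0305047.
\bibitem{BKFG} F. Becattini, A. Ker\"anen, L. Ferroni and T. Gabbriellini, arXiv:nucl-th/0507039.
\bibitem{Beg} V.V. Begun, M. Ga\'zdzicki, M.I. Gorenstein, M. Hauer, V.P. Konchakovski and B. Lungwitz, arXiv:nucl-th/0611075, in particular eq.~(12).
\bibitem{HBG} M. Hauer, V.V. Begun and M.I. Gorenstein, arXiv:0706.3290.
\bibitem{GHKB} M.I. Gorenstein, M. Hauer, V.P. Konchakovski and E.L. Bratkovskaya, arXiv:0811.3089.
\bibitem{ALICE} ALICE Collaboration, arXiv:2405.19890.
\bibitem{KV} C. Kipnis and S.R.S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
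\bibitem{PC} P. Pietzonka and F. Coghi, arXiv:2305.15392.
\bibitem{AGS} B. Andersson, G. Gustafson and B. S\"oderberg, Z. Phys. C 20 (1983) 317.
\bibitem{AS} B. Andersson and F. S\"oderberg, arXiv:hep-ph/9910374.
\bibitem{PGV} C. Pruneau, S. Gavin and S. Voloshin, Phys. Rev. C 66 (2002) 044904.
\bibitem{Men} T. Menzo, arXiv:2602.12599.
\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
\bibitem{JK} S. Jeon and V. Koch, Phys. Rev. Lett. 83 (1999) 5435.
\end{thebibliography}

\end{document}
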